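\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\DQ}{{\mathbb D}_{Q}}
\newcommand{\SA}{\mathcal{SA}_{Q}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
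\newcommand{\cY}{{\mathcal Y}}

\begin{document}

\title[A short proof of nc interpolation and realization]
{A short proof of the interpolation and realization theorem for the
noncommutative Schur-Agler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Left-tangential interpolation by contractive free noncommutative functions
on a domain $\{Z \colon \|Q(Z)\|<1\}$ is governed by a theorem of Ball, Marx
and Vinnikov. It identifies solvability with a pointwise inequality, with an
Agler decomposition, and with the existence of a transfer-function
realization. We give a short self-contained proof of the whole theorem, for
an operator-valued defining function, an arbitrary set of nodes, and
arbitrary coefficient spaces. The data are encoded in one scalar linear
functional on finitely supported matrices. A Hahn-Banach extension of this
functional supplies the state space, and a lurking isometry supplies the
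solution. There is no cone to be proved closed, no passage from finite to
infinite problems, and no appeal to extension or dilation theorems for
completely positive maps or kernels. The proof also gives a solution
criterion for data which are not assumed to come from noncommutative
functions.
\end{abstract}

\subjclass{47B32; 47A57; 47A60}
\keywords{Noncommutative function, noncommutative Schur-Agler class,
Pick interpolation, transfer-function realization, Stein dominance}

\maketitle

\tableofcontents

\section{Introduction} \label{S:Intro}

This paper gives a short proof of the main theorem of
Ball-Marx-Vinnikov \cite{BMV} on Nevanlinna-Pick interpolation in free
noncommutative function theory. We begin with the commutative model for that
theorem, pass to its noncommutative versions, and then compare the existing
proofs with the one given here.

The model is Agler's extension of Pick's theorem to the polydisk
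${\mathbb D}^{d}$. We quote it for orientation only.

\begin{theorem} \label{T:Agler}
(See \cite{Agler, AMbook, BT}.) For points $z^{(1)}, \dots, z^{(N)}$ in
${\mathbb D}^{d}$ and numbers $\lambda_{1}, \dots, \lambda_{N}$, each of the
following statements implies the others.
\begin{enumerate}
\item[(a)] Some holomorphic function $s$ on ${\mathbb D}^{d}$ satisfies
$s(z^{(i)}) = \lambda_{i}$ for all $i$, and $\|s(T)\| \le 1$ for every
commuting $d$-tuple $T$ of strict contractions.
\item[(b)] $[(1 - \lambda_{i}\overline{\lambda_{j}}) p_{ij}] \succeq 0$
whenever $[p_{ij}] \succeq 0$ and
$[(1 - z^{(i)}_{k}\overline{z^{(j)}_{k}}) p_{ij}] \succeq 0$ for
$k = 1, \dots, d$.
\item[(c)] There are matrices $\Gamma^{1}, \dots, \Gamma^{d} \succeq 0$ with
$1 - \lambda_{i}\overline{\lambda_{j}} = \sum_{k}
(1 - z^{(i)}_{k}\overline{z^{(j)}_{k}}) \Gamma^{k}_{ij}$.
\item[(d)] The values $\lambda_{i}$ are taken at the points $z^{(i)}$ by the
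transfer function of a $d$-variable unitary colligation.
\end{enumerate}
\end{theorem}

For noncommuting variables and domains defined by structured linear pencils,
a realization theorem was obtained by Ball-Groenewald-Malakorn \cite{BGM}.
Agler-McCarthy \cite{AMglobal, AMPick} treated realization and interpolation
for free functions on polynomial polyhedra, and later simplified the proof
of their realization formula \cite{AMII}. The theorem of \cite{BMV}
(Theorem \ref{T:main} below) allows any operator-valued noncommutative
defining function $Q$, any set $\Omega$ of nodes, and left-tangential data
with values in any Hilbert spaces.

The hard part is to pass from a positivity hypothesis to an Agler
decomposition or a realization. In \cite{BMV} this is first done for
finitely many nodes and a finite-dimensional target space. Certain cones of
kernels are shown to be closed, a separating functional is used to build a
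Hilbert space of noncommutative functions, and the multiplication operators
on that space are identified with a point at which the hypothesis can be
tested. The general case follows by an inverse limit of compact sets.
Finally the Kolmogorov decomposition theorem of \cite{BMVrkhs} prepares the
way for a lurking isometry.

The shortest earlier route known to us, and the closest to ours, is that of
Pascoe \cite{Pascoe} and Pascoe--Tully-Doyle \cite{PTD}. In the formulation
of \cite{PTD}, the data define a completely positive map on the range of a
Stein map $P \mapsto P - X^{*}PX$. This map is extended to the ambient
$C^{*}$-algebra, which is Arveson's theorem \cite{Arveson}, and is factored
by Stinespring's theorem. A lurking isometry then gives a colligation, which
must be shown to have tensor-product form. The transfer-function formula
there is obtained for a strict contraction $X$, so a further step is needed
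for sets of nodes on which $\sup \|Q(Z)\| = 1$. Arveson extensions are also
used by ter Horst--van der Merwe--Vinnikov--Woerdeman \cite{HMVW} for
single-point problems on noncommutative half-planes.

Our simplification is to list each node $Z$ \emph{once for every vector} $e$
in the target space at $Z$, and to work with finitely supported matrices
indexed by this list. The entire problem then becomes one scalar linear
functional. It has a positive extension by the Hahn-Banach theorem, and the
Gelfand-Naimark-Segal (GNS) construction for this extension yields two
families of vectors with the same Gram matrix. The isometry between them is
the colligation itself. Thus the theorems of Arveson and Stinespring, the
tensor factorization of the colligation, and the limit over finite
subproblems all drop out. The Agler decomposition is read off from the
realization at the end.

The individual tools are not new. The intermediate condition we use is the
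analogue of (b) in Theorem \ref{T:Agler}. It is a form of the Lyapunov or
Stein order of \cite{CL, MS} and \cite[Section 6.1]{BMV}, and its derivation
by a similarity is familiar; see \cite[Section 6.1]{BMV} and
\cite[Section 2]{HMVW}. Our extension step is the classical argument for the
M.~Riesz-Krein extension theorem. Scalar functionals also underlie the
textbook proof of Arveson's theorem \cite[Chapters 6 and 7]{Paulsen}, and it
is observed in \cite[Section 5.3]{PTD} that positivity suffices for a single
condition $f(X)v = w$. The lurking isometry and the transfer-function
identities are standard \cite{Agler, AMbook, BMV}. What we believe to be new
is the reduction of the general problem to one functional, and the resulting
proof.

Section \ref{S:prelim} fixes the definitions. Section \ref{S:main} states
the theorem, with one additional equivalent condition, and Section
\ref{S:proofs} proves it. Section \ref{S:Stein} applies the additional
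condition to a single node. Beyond elementary Hilbert space theory, the only
result we quote in the proof is the Hahn-Banach theorem. Numbered references
to \cite{BMV} follow the arXiv version.

\section{Preliminaries} \label{S:prelim}

We write \emph{nc} for \emph{noncommutative}. Hilbert spaces are complex and
need not be separable, and inner products are linear in the first variable.
A scalar matrix $\alpha \in \C^{m \times n}$ acts from $\cH^{n}$ to
$\cH^{m}$ as $\alpha \otimes I_{\cH}$; we usually omit the factor $I_{\cH}$.
For an operator $A$ we put $A^{(n)} = I_{n} \otimes A$, so that
$\alpha A^{(n)} = A^{(m)} \alpha$.

\subsection{Noncommutative functions and kernels} \label{S:ncfunc}

Let $\cV$ be a vector space and
$\cV_{\rm nc} = \amalg_{n \ge 1} \cV^{n \times n}$. For
$\Omega \subset \cV_{\rm nc}$ put $\Omega_{n} = \Omega \cap \cV^{n \times n}$.
A function $f \colon \Omega \to \cL(\cU, \cY)_{\rm nc}$ is \textbf{graded}
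if it maps $\Omega_{n}$ into
$\cL(\cU, \cY)^{n \times n} = \cL(\cU^{n}, \cY^{n})$. It is an
\textbf{nc function} (see \cite{KVV}) if moreover
\[
\alpha Z = \widetilde Z \alpha \quad \Longrightarrow \quad
\alpha f(Z) = f(\widetilde Z) \alpha
\]
for $Z, \widetilde Z \in \Omega$ and scalar matrices $\alpha$. Taking
coordinate inclusions for $\alpha$ shows that
$f(\bigoplus Z^{(k)}) = \bigoplus f(Z^{(k)})$ whenever all these points lie
in $\Omega$. Functions of the form $Z \mapsto A^{(n)}$ are nc, as are sums,
products and (when they exist) pointwise inverses of nc functions.

Let $\cS$ and $\cE$ be Hilbert spaces. A \textbf{completely positive (cp) nc
kernel}
$\Gamma \colon \Omega \times \Omega \to \cL(\cL(\cS), \cL(\cE))_{\rm nc}$
assigns to $Z \in \Omega_{n}$ and $W \in \Omega_{m}$ a bounded linear map
$\Gamma(Z,W) \colon \cL(\cS)^{n \times m} \to \cL(\cE)^{n \times m}$, subject
to two requirements:
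\begin{enumerate}
\item[(K1)] $\alpha \, \Gamma(Z,W)(T) \, \beta^{*} =
\Gamma(\widetilde Z, \widetilde W)(\alpha T \beta^{*})$ whenever
$\alpha Z = \widetilde Z \alpha$ and $\beta W = \widetilde W \beta$;
\item[(K2)] for all $Z^{(1)}, \dots, Z^{(N)} \in \Omega$, repetitions
allowed, the map $[T_{kl}] \mapsto [\Gamma(Z^{(k)}, Z^{(l)})(T_{kl})]$ on
block matrices is positive.
\end{enumerate}

\subsection{Full sets and envelopes} \label{S:full}

A set $\Xi \subset \cV_{\rm nc}$ is \textbf{full} if it is closed under
direct sums and contains every $W \in \cV_{\rm nc}$ such that
$\cI W = Z \cI$ for some $Z \in \Xi$ and some injective scalar matrix $\cI$.
In particular, a full set is invariant under similarity. Let
$[\Omega]_{\rm nc}$ be the set of finite direct sums of points of $\Omega$,
and let $[\Omega]_{\rm full}$ be the smallest full set containing $\Omega$.
Then
\begin{equation} \label{full}
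[\Omega]_{\rm full} = \{ W \colon \cI W = Z \cI \text{ for some }
Z \in [\Omega]_{\rm nc} \text{ and some injective } \cI \}.
\end{equation}
Indeed, the right side contains $\Omega$ and lies in every full set
containing $\Omega$. It is itself full, because direct sums and products of
injective matrices are injective.

\subsection{The internal tensor product} \label{S:tensor}

Fix nonzero Hilbert spaces $\cR$ and $\cS$. Let
$\pi \colon \cL(\cS) \to \cL(\cX)$ be a unital $*$-representation, applied
entrywise to matrices. The formula
\[
\langle T \otimes x, T' \otimes x' \rangle =
\langle \pi(T'^{*} T) x, x' \rangle
\qquad (T, T' \in \cL(\cS, \cR), \ x, x' \in \cX)
\]
defines a positive semidefinite form on the algebraic tensor product, since
$\pi([T_{i}^{*} T_{j}]) \succeq 0$. We denote the associated Hilbert space
by $\cX_{\cR} = \cL(\cS, \cR) \otimes_{\pi} \cX$. The operators
$L_{T} \colon x \mapsto T \otimes x$ from $\cX$ to $\cX_{\cR}$ satisfy
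$L_{T'}^{*} L_{T} = \pi(T'^{*} T)$.

For a matrix $M = [M_{ij}]$ over $\cL(\cR, \cS)$, let $M_{\pi}$ be the
matrix $[(L_{M_{ij}^{*}})^{*}]$ over $\cL(\cX_{\cR}, \cX)$. The map
$M \mapsto M_{\pi}$ is linear and acts entrywise, so it commutes with
multiplication by scalar matrices. Multiplying out gives
\begin{equation} \label{Mpi}
M_{\pi} P (N_{\pi})^{*} = \pi(M P N^{*}) \ \text{ for scalar matrices } P,
\qquad \text{so} \qquad \|M_{\pi}\| \le \|M\|.
\end{equation}
In \cite{BMV} the operator $M_{\pi}$ is written $L_{M^{*}}^{*}$ and the space
$\cX_{\cR}$ is written $(\cL(\cS, \cR) \otimes_{\pi} \cX)_{\rm nc}$. The
tensor of a row $[T_{j}]$ with a column $[x_{j}]$ used there is our
$\sum_{j} T_{j} \otimes x_{j}$.

The construction respects direct sums of representations. If
$\cX = \cS \otimes \cK$ and $\pi(T) = T \otimes I_{\cK}$, then
$T \otimes (s \otimes k) \mapsto Ts \otimes k$ identifies $\cX_{\cR}$
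unitarily with $\cR \otimes \cK$, and $M_{\pi}$ becomes $M \otimes I_{\cK}$.

\section{The interpolation and realization theorem} \label{S:main}

Let $\Xi \subset \cV_{\rm nc}$ be full and let
$Q \colon \Xi \to \cL(\cR, \cS)_{\rm nc}$ be an nc function. (The spaces
$\cR$ and $\cS$ are nonzero, as is tacitly assumed in \cite{BMV}.) The set
\[
\DQ = \{ Z \in \Xi \colon \|Q(Z)\| < 1 \}
\]
is closed under direct sums. The \textbf{nc Schur-Agler class}
$\SA(\cU, \cY)$ is the set of nc functions
$S \colon \DQ \to \cL(\cU, \cY)_{\rm nc}$ with $\|S(Z)\| \le 1$ for all $Z$.

\smallskip
\noindent
\textbf{Left-Tangential Interpolation Problem:} The data are a set
$\Omega \subset \DQ$ and graded functions $a$ and $b$ on $\Omega$, with
values in $\cL(\cY, \cE)_{\rm nc}$ and $\cL(\cU, \cE)_{\rm nc}$ respectively.
A solution is a function $S \in \SA(\cU, \cY)$ with
\begin{equation} \label{int}
a(Z) S(Z) = b(Z) \qquad (Z \in \Omega).
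\end{equation}

\smallskip
For a finite list $\bZ = (Z^{(1)}, \dots, Z^{(N)})$ of points of $\Omega$,
repetitions allowed, and a graded function $f$, put
$f(\bZ) = \bigoplus_{k} f(Z^{(k)})$. For scalar matrices $P$ of the matching
size, put
\begin{align*}
\Delta_{\bZ}(P) &= P \otimes I_{\cS} - Q(\bZ) P Q(\bZ)^{*}, \\
\Phi_{\bZ}(P) &= a(\bZ) P a(\bZ)^{*} - b(\bZ) P b(\bZ)^{*}.
\end{align*}
Since the list is finite,
\begin{equation} \label{delta}
\Delta_{\bZ}(I) \succeq \delta I, \qquad \text{where }
\delta = 1 - \|Q(\bZ)\|^{2} > 0.
\end{equation}

The following is \cite[Theorem 3.1]{BMV}, with condition (1$''$) added and
with a stronger final assertion.

\begin{theorem} \label{T:main}
Let $\Omega \subset \DQ$, and suppose that $a$ and $b$ are nc functions on
$\Omega' = [\Omega]_{\rm full} \cap \DQ$. Then the five statements below are
equivalent.
\begin{enumerate}
\item[(1)] Some $S \in \SA(\cU, \cY)$ satisfies \eqref{int}.

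\item[(1$'$)] $a(Z) a(Z)^{*} - b(Z) b(Z)^{*} \succeq 0$ for every
$Z \in \Omega'$.

\item[(1$''$)] For every finite list $\bZ$ in $\Omega$ and every Hermitian
scalar matrix $P$,
\[
\Delta_{\bZ}(P) \succeq 0 \quad \Longrightarrow \quad
\Phi_{\bZ}(P) \succeq 0.
\]

\item[(2)] There is a cp nc kernel
$\Gamma \colon \Omega \times \Omega \to \cL(\cL(\cS), \cL(\cE))_{\rm nc}$
such that
\begin{equation} \label{Agler}
a(Z) P a(W)^{*} - b(Z) P b(W)^{*} =
\Gamma(Z,W) \big( P \otimes I_{\cS} - Q(Z) P Q(W)^{*} \big)
\end{equation}
for $Z \in \Omega_{n}$, $W \in \Omega_{m}$ and $P \in \C^{n \times m}$.

\item[(3)] There are a unital $*$-representation $\pi$ of $\cL(\cS)$ on a
Hilbert space $\cX$ and a contraction
\[
\bU = \begin{bmatrix} A & B \\ C & D \end{bmatrix} \colon
\begin{bmatrix} \cX \\ \cU \end{bmatrix} \to
\begin{bmatrix} \cX_{\cR} \\ \cY \end{bmatrix}
\]
such that \eqref{int} holds for the function given at level $n$ by
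\begin{equation} \label{real}
S(Z) = D^{(n)} + C^{(n)} \big( I - Q(Z)_{\pi} A^{(n)} \big)^{-1}
Q(Z)_{\pi} B^{(n)}.
\end{equation}
\end{enumerate}
In {\rm (3)} the colligation $\bU$ may be chosen unitary. If $a$ and $b$ are
merely graded functions on $\Omega$, then {\rm (1)}, {\rm (1$''$)} and
{\rm (3)} remain equivalent, again with $\bU$ unitary if desired, and they
are implied by {\rm (2)}.
\end{theorem}

The choice $\Omega = \DQ$, $a = I$, $b = S$ gives the Agler decomposition and
the unitary realization of an arbitrary $S \in \SA(\cU, \cY)$. The proof also
shows that fullness is not needed for the extension theorem
\cite[Corollary 3.4]{BMV}.

\begin{corollary} \label{C:sim}
Suppose that $\Omega \subset \DQ$ is closed under direct sums and contains
every point of $\DQ$ which is similar to a point of $\Omega$. For nc
functions $a$ and $b$ on $\Omega$, problem \eqref{int} has a solution if and
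only if $a(Z)a(Z)^{*} \succeq b(Z)b(Z)^{*}$ on $\Omega$. In particular, every
bounded nc function on $\Omega$ extends to an nc function on $\DQ$ with the
same supremum norm.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency, Lemma \ref{L:sim} below with
$\Sigma = \Omega$ gives (1$''$), and the last assertion of Theorem
\ref{T:main} gives (1). For the extension statement, take $b$ to be the given
function and $a$ to be its supremum norm times the identity.
\end{proof}

\section{Proof of the interpolation and realization theorem} \label{S:proofs}

We show that (1) $\Rightarrow$ (1$'$) $\Rightarrow$ (1$''$) $\Rightarrow$ (3)
$\Rightarrow$ (1) and that (3) $\Rightarrow$ (2) $\Rightarrow$ (1$''$). The
implication (1$''$) $\Rightarrow$ (3) produces a unitary $\bU$, while
(3) $\Rightarrow$ (1) needs only a contractive one. Hence we may take $\bU$
unitary when proving (3) $\Rightarrow$ (2).

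\begin{proof}[Proof of {\rm (1) $\Rightarrow$ (1$'$)}]
The nc function $f = aS - b$ on $\Omega'$ vanishes on $\Omega$, hence on
$[\Omega]_{\rm nc}$. Given $W \in \Omega'$, choose $Z$ and $\cI$ as in
\eqref{full}. Then $\cI f(W) = f(Z) \cI = 0$, so $f(W) = 0$. Therefore
$aa^{*} - bb^{*} = a(I - SS^{*})a^{*} \succeq 0$ on $\Omega'$.
\end{proof}

The implication (1$'$) $\Rightarrow$ (1$''$) is the case $\Sigma = \Omega'$
of the next lemma.

\begin{lemma} \label{L:sim}
Let $\Sigma \subset \DQ$ contain every point of $\DQ$ which is similar to a
point of $[\Omega]_{\rm nc}$. If $a$ and $b$ are nc functions on $\Sigma$
with $aa^{*} \succeq bb^{*}$ on $\Sigma$, then {\rm (1$''$)} holds.
\end{lemma}

\begin{proof}
Let $P = P^{*}$ and $\Delta_{\bZ}(P) \succeq 0$. By \eqref{delta},
$\Delta_{\bZ}(P + tI) \succeq t \delta I$ for all $t > 0$. If the least
eigenvalue of $P$ were a negative number $-t$, then $P + tI$ would be
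positive semidefinite and singular, although
$(P + tI) \otimes I_{\cS} \succeq \Delta_{\bZ}(P + tI) \succeq t \delta I$.
Hence $P \succeq 0$.

Let $Z \in \Sigma$ be the direct sum of the points in $\bZ$. Fix $t > 0$ and
put $\alpha = (P + tI)^{1/2}$ and $W = \alpha^{-1} Z \alpha \in \Xi$. Since
$Q(W) = \alpha^{-1} Q(\bZ) \alpha$,
\[
I - Q(W) Q(W)^{*} = \alpha^{-1} \Delta_{\bZ}(P + tI) \alpha^{-1}
\succeq t \delta \, \alpha^{-2}.
\]
Thus $\|Q(W)\| < 1$, and so $W \in \Sigma$. Consequently
\[
\Phi_{\bZ}(P + tI) =
\alpha \big( a(W) a(W)^{*} - b(W) b(W)^{*} \big) \alpha \succeq 0.
\]
Now let $t \to 0$.
\end{proof}

\begin{proof}[Proof of {\rm (1$''$) $\Rightarrow$ (3)}]
Here $a$ and $b$ are only assumed to be graded on $\Omega$.

\smallskip
\noindent
\textbf{The functional $\ell$.}
Let $J$ be the set of triples $(Z, e, k)$ with $Z \in \Omega_{n}$,
$e \in \cE^{n}$ and $1 \le k \le n$, where $n$ is arbitrary. The $n$ triples
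with a given $(Z,e)$ form a \emph{block}. For a vector space $\cW$, let
$\cM(\cW)$ be the space of $J \times J$ matrices over $\cW$ with finitely
many nonzero entries. Each such matrix is supported on $F \times F$ for some
finite union $F$ of blocks. Positivity in $\cM(\cL(\cS))$ means positivity as
an operator on $\cS^{F}$; this does not depend on the choice of $F$.

Let $\bQ$ be the block diagonal $J \times J$ matrix with $Q(Z)$ in the block
$(Z,e)$. Let $y = [y_{j}]_{j \in J}$ and $u = [u_{j}]_{j \in J}$ be the
columns, with entries in $\cY$ and $\cU$, whose $(Z,e)$-blocks are
$a(Z)^{*}e$ and $b(Z)^{*}e$. These columns need not be square-summable, as
all sums below are finite. For $P \in \cM(\C)$ define
\begin{align*}
\Delta(P) &= P \otimes I_{\cS} - \bQ P \bQ^{*} \in \cM(\cL(\cS)), \\
\ell(P) &= \sum_{i,j} P_{ij}
\big( \langle y_{j}, y_{i} \rangle - \langle u_{j}, u_{i} \rangle \big).
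\end{align*}
Suppose that $P$ is supported on the blocks
$(Z^{(1)}, e^{(1)}), \dots, (Z^{(N)}, e^{(N)})$. Then $\Delta(P)$ is
$\Delta_{\bZ}(P)$ bordered by zeros, and
$\ell(P) = \langle \Phi_{\bZ}(P) e, e \rangle$, where $e$ is the column of
the $e^{(k)}$. So $\ell$ is real on Hermitian matrices, and the following
hold.
\begin{enumerate}
\item[(i)] If $P = P^{*}$ and $\Delta(P) \succeq 0$, then $\ell(P) \ge 0$.
This follows from (1$''$).
\item[(ii)] For each Hermitian $T \in \cM(\cL(\cS))$ there is $P = P^{*}$
with $\Delta(P) \succeq T$. By \eqref{delta}, a large multiple of the
identity matrix on the blocks supporting $T$ will do.
\end{enumerate}

\smallskip
\noindent
\textbf{The positive functional $\varphi$.}
For Hermitian $T \in \cM(\cL(\cS))$ put
\[
p(T) = \inf \{ \ell(P) \colon P = P^{*} \in \cM(\C), \
\Delta(P) \succeq T \}.
\]
By (ii), $p(T) < \infty$. Also by (ii), there is $P_{0} = P_{0}^{*}$ with
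$\Delta(P_{0}) \succeq -T$. Every $P$ in the infimum then has
$\Delta(P + P_{0}) \succeq 0$, so (i) gives $p(T) \ge -\ell(P_{0}) > -\infty$.
Clearly $p$ is subadditive and positively homogeneous.

The Hahn-Banach theorem \cite[Theorem 3.2]{Rudin} says that a real-valued
function with these two properties on a real vector space dominates some
linear functional. Let $\varphi \le p$ be such a functional. If
$T \succeq 0$, then $\varphi(-T) \le p(-T) \le \ell(0) = 0$. If $P = P^{*}$,
then $\varphi(\Delta(\pm P)) \le \ell(\pm P)$. Extending $\varphi$
complex-linearly to $\cM(\cL(\cS))$, we have
\begin{equation} \label{phi}
\varphi(T) \ge 0 \ \text{ for } T \succeq 0, \qquad
\varphi(\Delta(P)) = \ell(P) \ \text{ for } P \in \cM(\C).
\end{equation}

\smallskip
\noindent
\textbf{The state space $\cX$.}
On finitely supported rows $\xi = [\xi_{j}]_{j \in J}$ with entries in
$\cL(\cS)$, define $\langle \xi, \eta \rangle = \varphi(\eta^{*} \xi)$, where
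$\eta^{*} \xi = [\eta_{i}^{*} \xi_{j}]_{i,j}$. This form is positive
semidefinite by \eqref{phi}. Factor out the null vectors and complete to get
a Hilbert space $\cX$. For $R \in \cL(\cS)$ we have
\[
(R\xi)^{*} (R\xi) \preceq \|R\|^{2} \xi^{*} \xi, \qquad
\eta^{*} (R \xi) = (R^{*} \eta)^{*} \xi,
\]
so $\pi(R) \xi = R \xi$ defines a unital $*$-representation on $\cX$. Let
$x_{j} \in \cX$ be the class of the row with $I_{\cS}$ in position $j$ and
zeros elsewhere, and let $x$ be the column $[x_{j}]_{j \in J}$. Then
\[
\varphi(T) = \sum_{i,j} \langle \pi(T_{ij}) x_{j}, x_{i} \rangle
= \langle \pi(T) x, x \rangle \qquad (T \in \cM(\cL(\cS))).
\]
Put $w = (\bQ_{\pi})^{*} x$. This is a column with entries in $\cX_{\cR}$,
computed block by block. By \eqref{phi} and \eqref{Mpi},
\[
\ell(P) = \langle \pi(\Delta(P)) x, x \rangle
= \langle P x, x \rangle - \langle P w, w \rangle.
\]
Taking $P$ to be a matrix unit gives
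\begin{equation} \label{Gram}
\langle w_{j}, w_{i} \rangle + \langle y_{j}, y_{i} \rangle =
\langle x_{j}, x_{i} \rangle + \langle u_{j}, u_{i} \rangle
\qquad (i, j \in J).
\end{equation}

\smallskip
\noindent
\textbf{The colligation $\bU$.}
By \eqref{Gram}, the assignment $w_{j} \oplus y_{j} \mapsto x_{j} \oplus u_{j}$
extends to an isometry $V$ from a closed subspace of $\cX_{\cR} \oplus \cY$
onto a closed subspace of $\cX \oplus \cU$. Choose an infinite-dimensional
Hilbert space $\cK$ whose dimension is at least that of each of $\cX$,
$\cX_{\cR}$, $\cR$, $\cS$, $\cU$, $\cY$. Add to $\pi$ the representation
$R \mapsto R \otimes I_{\cK}$ as a direct summand. This adds $\cS \otimes \cK$
to $\cX$ and $\cR \otimes \cK$ to $\cX_{\cR}$, and preserves the relation
$w = (\bQ_{\pi})^{*} x$. The orthogonal complements of the domain and the
range of $V$ now both have dimension $\dim \cK$. Hence $V$ extends to a
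unitary operator, which we call $\bU^{*}$.

Fix $Z \in \Omega_{n}$ and $e \in \cE^{n}$. Let $h \in \cX^{n}$ be the
$(Z,e)$-block of $x$, and write $q = Q(Z)_{\pi}$. On this block the
definition of $V$ reads
\begin{equation} \label{system}
\begin{bmatrix} A^{(n)*} & C^{(n)*} \\ B^{(n)*} & D^{(n)*} \end{bmatrix}
\begin{bmatrix} q^{*} h \\ a(Z)^{*} e \end{bmatrix} =
\begin{bmatrix} h \\ b(Z)^{*} e \end{bmatrix}.
\end{equation}
Since $\|q\| < 1$, the first row gives
$h = (I - A^{(n)*} q^{*})^{-1} C^{(n)*} a(Z)^{*} e$. The second row then
gives $b(Z)^{*} e = S(Z)^{*} a(Z)^{*} e$, with $S$ as in \eqref{real}. As $Z$
and $e$ were arbitrary, \eqref{int} holds.
\end{proof}

\begin{proof}[Proof of {\rm (3) $\Rightarrow$ (1)}]
Again $a$ and $b$ need only be graded. The function $q(Z) = Q(Z)_{\pi}$ is
nc, and $\|q(Z)\| < 1$ on $\DQ$ by \eqref{Mpi}. So
\[
H(Z) = C^{(n)} \big( I - q(Z) A^{(n)} \big)^{-1}, \qquad
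S(Z) = D^{(n)} + H(Z) q(Z) B^{(n)}
\]
are nc functions on all of $\DQ$. Their definitions say that
\begin{equation} \label{row}
\begin{bmatrix} H(Z) q(Z) & I \end{bmatrix}
\begin{bmatrix} A^{(n)} & B^{(n)} \\ C^{(n)} & D^{(n)} \end{bmatrix}
= \begin{bmatrix} H(Z) & S(Z) \end{bmatrix}.
\end{equation}
Because $\bU$ is a contraction, at each point we get
\[
HH^{*} + SS^{*} \preceq H q q^{*} H^{*} + I \preceq HH^{*} + I.
\]
Thus $S \in \SA(\cU, \cY)$.
\end{proof}

\begin{proof}[Proof of {\rm (3) $\Rightarrow$ (2)}]
Take $\bU$ unitary. Multiply \eqref{row} at $Z$ on the right by $P \oplus P$,
and then by the adjoint of \eqref{row} at $W$. Scalar matrices intertwine the
ampliations of $\bU$, and $\bU \bU^{*} = I$, so
\[
H(Z) q(Z) P q(W)^{*} H(W)^{*} + P = H(Z) P H(W)^{*} + S(Z) P S(W)^{*}.
\]
By \eqref{Mpi}, this is
\[
P - S(Z) P S(W)^{*} =
H(Z) \, \pi \big( P \otimes I_{\cS} - Q(Z) P Q(W)^{*} \big) H(W)^{*}.
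\]
Multiplying by $a(Z)$ on the left and $a(W)^{*}$ on the right, and using
\eqref{int}, we obtain \eqref{Agler} with
\[
\Gamma(Z,W)(T) = G(Z) \pi(T) G(W)^{*}, \qquad G = aH.
\]
Property (K1) holds because $G$ is an nc function and
$\alpha \pi(T) \beta^{*} = \pi(\alpha T \beta^{*})$. Property (K2) holds
because the map in question is $T \mapsto G(\bZ) \pi(T) G(\bZ)^{*}$.
\end{proof}

\begin{proof}[Proof of {\rm (2) $\Rightarrow$ (1$''$)}]
By \eqref{Agler}, the positive map in (K2) sends $\Delta_{\bZ}(P)$ to
$\Phi_{\bZ}(P)$. This holds for graded $a$ and $b$ as well.
\end{proof}

\begin{proof}[Proof of the assertion on graded data]
For graded $a$ and $b$ we have already shown that
(2) $\Rightarrow$ (1$''$) $\Rightarrow$ (3) $\Rightarrow$ (1). Assume (1),
and apply Lemma \ref{L:sim} with $\Sigma = \DQ$ to the pair $(I, S)$. If
$P = P^{*}$ and $\Delta_{\bZ}(P) \succeq 0$, it gives
$P - S(\bZ) P S(\bZ)^{*} \succeq 0$. Hence
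\[
\Phi_{\bZ}(P) = a(\bZ) \big( P - S(\bZ) P S(\bZ)^{*} \big) a(\bZ)^{*}
\succeq 0,
\]
which is (1$''$). Theorem \ref{T:main} is proved.
\end{proof}

\begin{remark} \label{R:why}
When $\varphi$ is chosen, the blocks $(Z,e)$ are treated as unrelated labels.
We require neither linearity in $e$ nor compatibility with intertwinings.
Both come out of \eqref{system}, which forces the $(Z,e)$-block of $x$ to be
$H(Z)^{*} a(Z)^{*} e$. This is why a scalar functional can do the work of a
completely positive kernel. Likewise, (ii) concerns only finitely many blocks
at a time, so no uniform bound $\sup_{\Omega} \|Q(Z)\| < 1$ is needed, and
finite and infinite sets of nodes are handled alike.
\end{remark}

\section{An application: one node and Stein dominance} \label{S:Stein}

In \cite[Proposition 6.1]{BMV}, a strict form of Stein dominance is shown to
suffice for interpolation at one node, provided that the prescribed value
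extends to an nc function on part of the full envelope. In
\cite[Proposition 6.2]{BMV} the strictness and the proviso are removed when
$\cS = \C$. Condition (1$''$) removes them for every $Q$; compare the
Lyapunov formulation in \cite{PTD}.

\begin{proposition} \label{P:Stein}
Let $Z \in \DQ$ have size $n$ and let $\Lambda \in \cL(\cU^{n}, \cY^{n})$.
Write $Q_{k}$ and $\Lambda_{k}$ for the $k$-fold direct sums of $Q(Z)$ and
$\Lambda$. There is $S \in \SA(\cU, \cY)$ with $S(Z) = \Lambda$ if and only
if, for every $k$,
\begin{equation} \label{Stein}
0 \preceq P \in \C^{kn \times kn}, \quad
P - Q_{k} P Q_{k}^{*} \succeq 0 \quad \Longrightarrow \quad
P - \Lambda_{k} P \Lambda_{k}^{*} \succeq 0.
\end{equation}
If $0 < \dim \cY < \infty$, the single value $k = n \dim \cY$ suffices.
\end{proposition}

\begin{proof}
Apply Theorem \ref{T:main} to the graded data $\Omega = \{Z\}$, $a(Z) = I$,
$b(Z) = \Lambda$. The first paragraph of the proof of Lemma \ref{L:sim} shows
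that the requirement $P \succeq 0$ is automatic for Hermitian $P$. So
\eqref{Stein} for all $k$ is exactly (1$''$).

Now assume \eqref{Stein} for $k = n \dim \cY$, and let $P$ satisfy its
hypotheses with $m$ in place of $k$. Let $f \in (\cY^{n})^{k}$ be a column
whose entries form a basis of $\cY^{n}$. Any $e \in (\cY^{n})^{m}$ can be
written as $\gamma^{*} f$, where $\gamma = \beta \otimes I_{n}$ and
$\beta \in \C^{k \times m}$. Since $\gamma Q_{m} = Q_{k} \gamma$, the matrix
$P' = \gamma P \gamma^{*}$ satisfies the hypotheses of \eqref{Stein}. Since
$\gamma \Lambda_{m} = \Lambda_{k} \gamma$,
\[
\langle (P - \Lambda_{m} P \Lambda_{m}^{*}) e, e \rangle =
\langle (P' - \Lambda_{k} P' \Lambda_{k}^{*}) f, f \rangle \ge 0. \qedhere
\]
\end{proof}

\end{document}
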